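# A short proof of the transfer theorem for Handel–Miller monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantwell, Conlon and Fenley proved that a flow which induces Handel–Miller monodromy on one depth one foliation does so on every depth one foliation transverse to it. We give a short proof in the same generality. The main step is a formula for the Handel–Miller laminations that does not involve the fibration.

## 1. Introduction

The main theorem of Cantwell, Conlon and Fenley's paper [CCF] is the following. The terms are defined in §2.

**Theorem 1** (Transfer Theorem, [CCF, Theorem 12.7]). *Let $\mathcal F$ and $\mathcal F'$ be depth one foliations of a sutured manifold $M$, both transverse to a one-dimensional foliation $\mathcal L$. If $\mathcal L$ induces Handel–Miller monodromy on a noncompact leaf $L$ of $\mathcal F$, then it induces Handel–Miller monodromy on every noncompact leaf $L'$ of $\mathcal F'$.*

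**Previous work.** The laminations come from unpublished work of Handel and Miller. Theorem 1 is the analogue of a theorem of Fried on fibrations [Fr]. It was first stated by Cantwell and Conlon [CC1, Theorem 5.8], with a proof that [CCF, §13.2] describes as inadequate.

The only complete proof I know is the one in [CCF]. It uses the structure theory of the laminations: semi-isolated leaves, their periodic points, principal regions, escaping ends, and train tracks on the compact leaves (§§4–6 there). It uses an isotopy theorem to carry that theory over to nongeodesic laminations (§10). It then modifies the junctures by tunneling and follows them along periodic rays (§12).

Landry, Minsky and Taylor [LMT, Theorems D and F] obtain related results for atoroidal maps of orientable surfaces without boundary. They embed $M$ in a fibered hyperbolic 3-manifold and recover singular versions of the laminations from its pseudo-Anosov flow.

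**What is new.** The theorem is unchanged, and the proof is new. It allows boundary, nonorientability, reducible monodromy and merely continuous $\mathcal L$, and it verifies all four axioms of [CCF]. It has three steps.

1. As in [CCF], sliding along $\mathcal L$ identifies the universal covers of $L$ and $L'$. We observe that this map commutes with the commutator subgroup of $\pi_1M$. This gives a brief proof that it extends to infinity (Proposition 2).
2. The geodesic laminations are given by a formula in terms of boundary data that are the same for both foliations (Theorem 5).
3. Given the first three axioms, the fourth is equivalent to a condition on charts that every homeomorphism of universal covers preserves (Proposition 7).

We take definitions from [CCF], but none of the theory listed above. Besides the basic description of depth one foliations needed to state the theorem, we use Novikov's theorem, elementary facts on Fuchsian groups, and the bigon criterion. We do not treat the smoothing theorem of [CCF], which is not needed here.

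## 2. Definitions and standard facts

### Foliations

Let $M$ be a compact connected sutured 3-manifold, orientable or not. Its boundary consists of surfaces $R_-$ and $R_+$ and a transverse part. Every component of $R_\pm$ has negative Euler characteristic. The transverse part consists of tori, Klein bottles, and annuli joining $R_-$ to $R_+$.

A *depth one foliation* is a smooth, taut, transversely oriented foliation with the following properties. It is tangent to $R_\pm$, oriented inward along $R_-$ and outward along $R_+$. It is transverse to the rest of $\partial M$, with no Reeb components there. Its remaining leaves are noncompact and are the fibers of a fibration of $M^\circ=M\setminus(R_-\cup R_+)$ over the circle. This is Hypothesis 7 of [CCF], except that we allow products.

A *flow* is a transverse one-dimensional foliation, possibly only continuous, that is tangent to the transverse boundary. As in [CCF, Hypothesis 3 and §12.2], it crosses each boundary annulus from $R_-$ to $R_+$. Its first return map $f$ on a fiber $L$ is a *monodromy*. This is an endperiodic homeomorphism with mapping torus $M^\circ$; see [Fe]. Any two monodromies of $L$ are isotopic.

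### Chords

Give $L$ any *standard* metric: a complete hyperbolic metric with geodesic boundary and no embedded half-plane. Each end of $L$ has a neighborhood that is half of an infinite cyclic cover of a component of $R_\pm$. So $L$ has no cusps.

Let $N=\pi_1L$, and let $D$ be the closure of the universal cover $\tilde L$ in the closed Klein disc. Then $D$ is a compact convex disc. Its boundary circle $S$ consists of $\partial\tilde L$ and the *ideal* points. We use these standard facts about a subgroup $\Gamma\le N$ and its limit set $\operatorname{Lim}\Gamma$; see [B, Chapters 5 and 10].

* **(H1)** If $\Gamma$ is not cyclic, the closure of every orbit in $D$ contains $\operatorname{Lim}\Gamma$. Every nontrivial normal subgroup has the same limit set. Endpoint pairs of axes are dense in $\operatorname{Lim}\Gamma\times\operatorname{Lim}\Gamma$.
* **(H2)** The stabilizer of an ideal point is cyclic.
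* **(H3)** An ideal point outside $\operatorname{Lim}N$ has a neighborhood disjoint from its nontrivial translates. Since $L$ contains no half-plane, every arc of ideal points therefore lies in $\operatorname{Lim}N$.
* **(H4)** If $\Gamma$ is finitely generated, a geodesic ray ending in $\operatorname{Lim}\Gamma$ projects into a compact subset of $L$.

A *chord* is an unordered pair of distinct points of $S$. It is *interior* if its points are ideal and are not the two ends of a component of $\partial\tilde L$. Two chords *link* if their four points are distinct and alternate on $S$. Linking is an open condition.

A *compact curve* is a homotopically nontrivial loop, or a path with ends on $\partial L$ whose lifts have distinct ends. Loops lift to periodic lines. The endpoints of a lift form its chord, and lifts whose chords link must meet. *Tightening* replaces a lift by the geodesic with the same chord. Homotopies of paths always fix endpoints.

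A *crosscut* is a line or arc in $\tilde L$ whose closure is an embedded arc meeting $S$ exactly in its two ends. It cuts $D$ into two sides.

### Junctures

Let $\mathcal U_-\subset L$ be the set of points on flow lines that start on $R_-$. Projection along the flow is a covering $q:\mathcal U_-\to R_-$ with deck group $\langle f\rangle$. The set $\mathcal U_-\cap\partial L$ is the part of $\partial L$ in the boundary annuli. It is closed in $L$ and contains every noncompact component of $\partial L$.

Choose a compact, two-sided, properly embedded 1-manifold $J\subset R_-$ that disconnects no component of $R_-$, such that $q$ is trivial over $R_-\setminus J$. The components of $q^{-1}(J)$ are the *negative junctures*. (In [CCF, §§2.1 and 4.3], $J$ is written $|J_\kappa|$ and these curves are called $f$-juncture components.) They are disjoint and compact, and they form finitely many $f$-orbits. They are locally finite in $\mathcal U_-$ and cut it into compact pieces.

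Define $\mathcal U_+$ and the *positive junctures* in the same way from $R_+$. Finite unions of junctures cut off arbitrarily small neighborhoods of the finitely many ends of $L$. Hence:

* **(J)** Every compact subset of $L$ lies in the interior of a compact subsurface $Y$ whose frontier is a union of junctures. If the subset lies in $\mathcal U_-$, we may take $Y\subset\mathcal U_-$ with only negative junctures in its frontier.

For such $Y$, let $\tilde Y$ be a component of its preimage. Since $\tilde L$ is simply connected, any connected subset of $\tilde L\setminus\tilde Y$ is separated from the interior of $\tilde Y$ by a single frontier component.

Tighten the negative junctures, and discard those whose $f$-orbit tightens to a locally finite family. Let $X_-$ be the union of the rest. The *positive geodesic Handel–Miller lamination* is
$$\Lambda^g_+=\overline{X_-}\setminus X_-.$$
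Define $\Lambda_-^g$ from the positive junctures in the same way. Theorem 5 will show that these sets are laminations.

### The axioms

A lamination is covered by charts in which it is a union of horizontal *plaques*. A simple curve is *efficient* for a lamination $\Lambda$ if it is transverse to $\Lambda$ and forms no digons with it. That is, it is vertical in some chart at each intersection point, and each of its lifts meets each leaf of $\tilde\Lambda$ at most once.

A pair $(\Lambda_+,\Lambda_-)$ is a *Handel–Miller bilamination associated to $f$* if it satisfies the following axioms [CCF, §10.1].

* **(A1)** The $\Lambda_\pm$ are closed laminations disjoint from $\partial L$. They have common charts in which one is horizontal and the other vertical. Each lifted leaf has two distinct ideal endpoints.
* **(A2)** A leaf of $\tilde\Lambda_+$ meets a leaf of $\tilde\Lambda_-$ at most once.
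* **(A3)** Tightening is a bijection from the leaves of $\Lambda_\pm$ to the leaves of $\Lambda^g_\pm$.
* **(A4)** For some choice of junctures, the negative junctures are homotopic to pairwise disjoint simple curves that miss $\Lambda_+$ and are efficient for $\Lambda_-$. The same holds with the signs exchanged.

A monodromy is *Handel–Miller* if it preserves such a pair, associated to some monodromy $f$ of $L$.

Everything below also holds with the signs exchanged. Primes denote objects belonging to $L'$.

## 3. One disc for both leaves

Let $G=\pi_1M$, and choose lifts $\tilde L,\tilde L'\subset\tilde M$. Their stabilizers $N$ and $N'$ are normal with quotient $\mathbb Z$, so both contain $[G,G]$. Since $M^\circ$ is a mapping torus, a lifted flow line meets each lifted fiber exactly once.

The flow defining $f$ therefore identifies each component $U$ of $\tilde{\mathcal U}_-\subset\tilde L$ with a lift $\tilde F\subset\tilde M$ of a component $F$ of $R_-$. By Novikov's theorem [N], leaves of a taut foliation are $\pi_1$-injective. So $\tilde F$ is the universal cover of $F$, and its stabilizer $H\le G$ is $\pi_1F$.

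The stabilizer of $U$ in $N$ is $H\cap N$. It contains $[H,H]$, which is not cyclic because $\chi(F)<0$. Put
$$Z(U)=\operatorname{Lim}(H\cap N)\,\cup\,(U\cap\partial\tilde L)\ \subset\ \overline U\cap S .$$
Let $\mathcal T_-$ be the closure, in the space of chords, of the set of chords contained in a single $Z(U)$. Define $\mathcal T_+$ likewise from $R_+$.

Sliding along the lift of $\mathcal L$ gives a homeomorphism $\nu:\tilde L\to\tilde L'$ that commutes with $[G,G]$.

**Proposition 2.** *The map $\nu$ extends to a homeomorphism $D\to D'$. The sets $\mathcal T_\pm$ do not depend on the monodromy, and $\nu(\mathcal T_\pm)=\mathcal T'_\pm$.*

The first assertion is also proved in [CCF, §12], following [CC2]. The use of axes goes back to Nielsen.

*Proof.* Let $\xi\in D$ be ideal, and let $C\subset D'$ be the set of limit points of $\nu(x)$ as $x\to\xi$. Since $\xi$ has a basis of convex neighborhoods, $C$ is compact and connected. Since $\nu$ is a homeomorphism, $C$ consists of ideal points.

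Suppose $C$ contains an arc. By (H3) and (H1), this arc lies in the limit set of $[G,G]$. So some $g\in[G,G]$ has an axis $A\subset\tilde L'$ with both ends interior to the arc. Then $C$ has points on both sides of $A$. Hence every convex neighborhood of $\xi$ meets the $g$-periodic line $\nu^{-1}(A)$, and so $g$ fixes $\xi$. There are two such elements with different axes, which contradicts (H2).

Thus $C$ is a point, and $\nu$ extends continuously. The same holds for $\nu^{-1}$, so the extension is a homeomorphism.

By (H1), $\operatorname{Lim}(H\cap N)=\operatorname{Lim}[H,H]$. Also, $U\cap\partial\tilde L$ is the part of $\tilde L$ in the lifted annuli adjacent to $\tilde F$. Neither description involves the monodromy. Both are preserved by $\nu$, which commutes with $[H,H]$ and slides points within each lifted annulus. ∎

## 4. A formula for the geodesic laminations

Let $\Sigma$ be the set of lifts of negative junctures. Since $J$ is two-sided and disconnects no component of $R_-$, its components are essential, not boundary parallel, and pairwise nonparallel. None bounds a Möbius band. So the members of $\Sigma$ are disjoint crosscuts, and those that are arcs join different components of $\partial\tilde L$.

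**Lemma 3.**

(a) *The chords of lifts $c\subset U$ of compact curves form a dense subset of the chords contained in $Z(U)$. Moreover, every chord links a lift of some compact curve of $L$.*

(b) *If $c\subset U$ is such a lift and $V\ne U$ is another component of $\tilde{\mathcal U}_-$, then infinitely many members of $\Sigma$ in $U$ separate $c$ from $V$.*

(c) *Distinct members of $\Sigma$ have no common endpoint.*

*Proof.* (a) These chords clearly lie in $Z(U)$. If $U$ meets $\partial\tilde L$, then $U\cap\partial\tilde L$ is dense in $Z(U)$ by (H1), and any two of its points are joined by a path in $U$. Otherwise use the density of axes in (H1). The same argument applies to $\tilde L$ and the set $\operatorname{Lim}N\cup\partial\tilde L$, which is dense in $S$ by (H3). This gives the second assertion.

(b) Apply (J) to the image of $c$ together with any finite set of negative junctures. This gives a separating member of $\Sigma$ that is not a lift of one of those junctures.

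(c) This is clear if either member is an arc. Two lines with a common endpoint have, by (H2), the same chord and a common nontrivial period. If they lie in one $U$, they are two lifts of $J$ to $\tilde F$ with a common period. This is impossible, since no two components of $J$ are parallel and none bounds a Möbius band. If they lie in $U$ and $V\ne U$, then by (b) a third member in $U$ separates them. It has the same chord, which returns us to the first case. ∎

It follows that the tightened negative junctures are simple and pairwise disjoint. Let $\mathcal D$ be the set of chords that are limits of chords of distinct members of $\Sigma$.

**Lemma 4.** *Let $\xi$ be a point of a chord $\ell\in\mathcal D$. Then $\xi$ is ideal. If $Y\subset L$ is a compact subsurface, $\xi$ is not in the closure of any component $\tilde Y$ of its preimage. In particular, $\xi$ is not an endpoint of a lift of a compact curve.*

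*Proof.* Juncture endpoints do not accumulate in the closed set $\mathcal U_-\cap\partial L$, so $\xi$ is ideal.

Suppose $\xi$ is in the closure of $\tilde Y$. Then it is a limit point of the finitely generated stabilizer of $\tilde Y$. By (H4), a ray of the geodesic spanned by $\ell$ projects into a compact set. Enclose that set in the interior of a compact subsurface $Y_1$ whose frontier is transverse to the countably many tightened negative junctures.

Only finitely many of these disjoint geodesics are closed curves inside $Y_1$, and their lifts do not accumulate. The others meet $Y_1$ in disjoint proper arcs. In a compact surface, each arc of such a family is boundary parallel or parallel to one of finitely many arcs $a_1,\dots,a_m$ of the family. Geodesic arcs minimize length in their homotopy classes, so all our arcs have length at most $\sum_i\operatorname{length}(a_i)+\operatorname{length}(\partial Y_1)$.

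But tightened junctures converging to $\ell$ follow the ray for arbitrarily long distances. This is a contradiction. ∎

**Theorem 5.** *The set $\Lambda^g_+$ is a closed, nowhere dense geodesic lamination without compact leaves. The chords of its lifted leaves form the set $\mathcal D$, and*
$$\mathcal D=\{\ell\in\mathcal T_-:\ \ell\text{ is interior and links no member of }\mathcal T_-\}.$$

In particular, $\Lambda_+^g$ depends on neither the junctures nor the monodromy. Two known facts are related to this formula. For a suitable representative of $f$, the lamination is the frontier of $\mathcal U_-$ [CCF, §4]. It also detects which closed curves escape [W, §2]. We use neither fact.

*Proof.* **The inclusion $\subset$.** Let $\ell$ be the limit of the chords of distinct $\sigma_k\in\Sigma$. Then $\ell\in\mathcal T_-$ by Lemma 3(a).

Suppose $\ell$ links a member of $\mathcal T_-$. Then it links a lift $c$ of a compact curve in $\mathcal U_-$, so almost all $\sigma_k$ link and meet $c$. If $c$ is compact, this contradicts local finiteness. If $c$ has period $g$, local finiteness gives a subsequence $\sigma_k=g^{n_k}\sigma$ with $\sigma$ linking $c$ and $n_k\to\infty$ or $n_k\to-\infty$. Both ends of $\sigma_k$ then tend to the same fixed point of $g$, again a contradiction.

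Suppose $\ell$ is the pair of ends of a component $b$ of $\partial\tilde L$. By Lemma 4, $b$ covers a noncompact component of $\partial L$, so it lies in some $U$. A point of $b$ and a point of $Z(U)\setminus\overline b$ then form a chord linking $\ell$. We have just excluded this, so $\ell$ is interior.

**The inclusion $\supset$.** Let $\ell$ belong to the right side. It is a limit of chords of lifts $c_k\subset U_k$ of compact curves. Each $Z(U_k)$ misses one of the two open arcs of $S\setminus\ell$. After passing to a subsequence, they all miss the same arc $I$.

We claim that $I$ meets some $Z(V)$. If $I$ meets $\operatorname{Lim}N$, it meets a translate of $Z(U_1)$ by (H1). Otherwise, by (H3), $I$ contains a component $b$ of $\partial\tilde L$. Since $\ell$ is interior, an end of $b$ lies in $I$ and so is not a limit point. Thus $b$ covers a noncompact component of $\partial L$ and lies in some $V$. This proves the claim.

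Since $V\ne U_k$, Lemma 3(b) gives distinct $\sigma_k\in\Sigma$, with $\sigma_k\subset U_k$, that separate $c_k$ from $V$. The ends of $\sigma_k$ lie outside $I$, and $I$ meets $\overline V$. So all of $I$ lies on the $V$ side of $\sigma_k$. The ends of $\sigma_k$ therefore bound a subarc of $S\setminus I$ that contains the ends of $c_k$. The ends of $c_k$ tend to the two ends of $S\setminus I$, so those of $\sigma_k$ do too. Hence $\ell\in\mathcal D$.

**The lamination.** Members of $\mathcal D$ are interior, and they link neither each other nor members of $\Sigma$. By Lemma 4 they are not chords of compact curves. So their geodesics are pairwise disjoint, miss the tightened negative junctures, and do not cover closed geodesics.

The union of these geodesics is closed, and it is exactly the set where distinct tightened members of $\Sigma$ accumulate. Discarding finitely many locally finite orbits does not change this set. It is therefore the preimage of $\overline{X_-}\setminus X_-$, which has empty interior. ∎

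**Corollary 6.** *Every leaf of $\tilde\Lambda_+^g$ links a lift of a positive juncture.*

*Proof.* Its chord $\ell$ links a lift $c$ of a compact curve, by Lemma 3(a). Use (J) to enclose that curve in a subsurface $Y$, and let $\tilde Y\supset c$. By Lemma 4, a point $\xi\in\ell$ lies in an open arc $I\subset S$ that a frontier component $\sigma$ cuts off from $\tilde Y$. The ends of $c$ are not in $I$, and $\ell$ links $c$, so the other point of $\ell$ is not in $\overline I$. Thus $\ell$ links $\sigma$. By Theorem 5, $\sigma$ is not negative. ∎

Since $\Lambda^g_\pm$ has no compact leaves, its lifted leaves have trivial stabilizers. So (A3) is equivalent to:

* **(A3′)** Distinct leaves of $\tilde\Lambda_\pm$ have distinct chords, and these are exactly the chords of $\tilde\Lambda^g_\pm$.

## 5. The fourth axiom

**Proposition 7.** *Suppose $(\Lambda_+,\Lambda_-)$ satisfies (A1)–(A3). Then (A4) is equivalent to the following condition:*

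$(*)$ *Every point of $\tilde\Lambda_\pm$ has a chart whose plaques lie in distinct leaves of $\tilde\Lambda_\pm$.*

*Moreover, $(*)$ implies (A4) for every choice of junctures.*

*Proof that (A4) implies $(*)$.* By Corollary 6, a leaf $\lambda$ of $\tilde\Lambda_\pm$ links a lift $\sigma$ of one of the efficient curves in (A4). Near their crossing point, $\sigma$ meets every plaque. It meets no leaf twice, so these plaques lie in distinct leaves. Holonomy along $\lambda$ gives the same conclusion at every point of $\lambda$. ∎

For the converse, assume $(*)$ and let $\Lambda$ be either lamination.

**Lemma 8.** *The chord of the leaf through $x\in\tilde\Lambda$ depends continuously on $x$, and $\Lambda$ is nowhere dense.*

*Proof.* It suffices to consider points $x_k\in\lambda_k$ tending strictly monotonically to $x\in\lambda$ along a vertical segment of a chart as in $(*)$. Then $\lambda_k$ separates $\lambda_{k-1}$ from $\lambda$.

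Separation among disjoint crosscuts with distinct chords is determined by the chords. So the tightened leaves $\lambda_k^g$ are nested in the same way. They converge to a leaf of $\tilde\Lambda^g$, which by (A3′) is the tightening of a leaf $\mu$. If $\mu\ne\lambda$, then $\mu$ separates $\lambda$ from every $\lambda_k$, contradicting $x_k\to x$. This proves continuity.

If $\tilde\Lambda$ contained a vertical interval, the leaves through it would tighten to a continuous family of distinct disjoint geodesics. These would sweep out an open subset of $\tilde\Lambda^g$, contrary to Theorem 5. ∎

We use the classical bigon criterion for two-sided simple curves and proper arcs in general position; see [E] and [FM, §1.2]. It says that if a lift of such a curve meets a lift of a member of a finite disjoint family twice, then the curve and the family bound an embedded innermost bigon. Pushing the curve across the bigon reduces the number of intersections.

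**Lemma 9.** *Let $B\subset L$ be a closed, possibly empty, union of curves that lift to crosscuts and are efficient for $\Lambda$. Let $\gamma$ be a properly embedded, two-sided compact curve missing $B$. Then $\gamma$ is isotopic in $L\setminus B$ to a curve that is efficient for $\Lambda$.*

*Proof.* Fix a lift $\tilde\gamma$. A *return arc* is a compact arc, possibly a point, in a leaf of $\tilde\Lambda$ with both ends on $\tilde\gamma$. Return arcs miss $\tilde B$, since a leaf that crosses a crosscut of $\tilde B$ cannot cross back.

**The union of the return arcs has compact image in $L$.** Suppose first that $\tilde\gamma$ has period $g$ and fundamental arc $\alpha$. By Lemmas 8 and 4, the endpoints of the leaves meeting $\alpha$ form a compact set that misses the fixed points of $g$. For large $|n|$ this set is disjoint from its image under $g^n$, so no leaf meets both $\alpha$ and $g^n\alpha$. Whether $\gamma$ is closed or an arc, it is therefore enough to consider return arcs with ends in a compact part of $\tilde\gamma$.

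Let $[x_k,y_k]$ be such arcs, with $x_k\to x$ and $y_k\to y$. By Lemma 8 and (A3′), $x$ and $y$ lie on one leaf. For large $k$, the leaf through $x_k$ follows $[x,y]$ to a plaque near $y$. By $(*)$, this is the plaque of $y_k$. So $[x_k,y_k]$ converges to the return arc $[x,y]$, which proves compactness.

**Reduction to finitely many arcs.** Choose a compact connected subsurface $Y\subset L\setminus B$ that is a neighborhood of $\gamma$ and of the images of all return arcs. Fill in any complementary discs bounded by frontier circles; these cannot contain a curve of $B$. Now the component $\tilde Y\supset\tilde\gamma$ of the preimage is the universal cover of $Y$.

A small isotopy makes the frontier of $Y$ transverse to the nowhere dense lamination $\Lambda$. To do this, divide the frontier into short arcs with ends off $\Lambda$, and replace each within a chart by a staircase whose horizontal steps miss $\Lambda$.

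By Lemma 4, no half-leaf stays in $Y$. So $\Lambda\cap Y$ consists of compact proper arcs, and the arcs near a given one are parallel to it. Since $\Lambda\cap Y$ is compact and nowhere dense, it lies in finitely many disjoint thin rectangles, in each of which its arcs are parallel to a core arc. Take each rectangle so thin that a single chart cuts across it.

**Removing bigons.** Isotope $\gamma$ in $Y$ until it forms no bigons with the cores. Then arrange that it meets each rectangle only in vertical segments of that rectangle's chart. Call the result $\sigma$. It is transverse to $\Lambda$, and its lift $\tilde\sigma$ meets each arc of $\tilde\Lambda\cap\tilde Y$ at most once.

An arc that $\tilde\sigma$ meets separates the two ends of $\tilde\sigma$ in $\tilde Y$, so it also meets $\tilde\gamma$. Two such arcs cannot lie in the same leaf, for then a return arc would leave $\tilde Y$. Hence $\sigma$ is efficient. ∎

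*Proof that $(*)$ implies (A4).* List the negative junctures as $\gamma_1,\gamma_2,\dots$. Suppose we have disjoint representatives $\sigma_1,\dots,\sigma_{k-1}$ that miss $\Lambda_+$ and are efficient for $\Lambda_-$. Put
$$B=\Lambda_+\cup\sigma_1\cup\dots\cup\sigma_{k-1}.$$
By Lemmas 3(c) and 4 and Theorem 5, a lift of $\gamma_k$ neither links nor shares an endpoint with a crosscut of $\tilde B$. So no lift of a curve homotopic to $\gamma_k$ can meet such a crosscut in exactly one transverse crossing.

First apply Lemma 9 to $\gamma_k$ and $\Lambda_+$, with the empty set in place of $B$. By the preceding remark, the result misses $\Lambda_+$.

Next remove its bigons with $\sigma_1,\dots,\sigma_{k-1}$. These bigons miss $\Lambda_+$, because their boundaries do and no leaf lies in a disc. By the same remark, the curve now misses $B$.

Finally apply Lemma 9 to $\Lambda_-$ and $B$. The leaves of $\Lambda_+$ are efficient for $\Lambda_-$ by (A1) and (A2), so the lemma applies and gives $\sigma_k$. Earlier curves are never moved, so induction gives the whole family. The positive junctures are treated in the same way. ∎

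## 6. Proof of Theorem 1

Let $h$ and $h'$ be the monodromies induced by $\mathcal L$. Let $h$ preserve a pair $(\Lambda_+,\Lambda_-)$ satisfying (A1)–(A4), and put $\tilde\Lambda'_\pm=\nu(\tilde\Lambda_\pm)$.

Since $h$ preserves $\Lambda_\pm$, the union of the lifted flow lines through $\tilde\Lambda_\pm$ is $G$-invariant. Hence $\tilde\Lambda'_\pm$ descends to an $h'$-invariant lamination $\Lambda'_\pm$ of $L'$. We check the axioms with respect to any monodromy of $L'$, for example $h'$.

Axioms (A1) and (A2) hold because $\nu$ extends to a homeomorphism $D\to D'$ taking ideal points to ideal points.

This homeomorphism preserves linking and interior chords, and it carries $\mathcal T_\mp$ to $\mathcal T'_\mp$ by Proposition 2. By Theorem 5, it carries the chords of the geodesic laminations of $L$ onto those of $L'$. So (A3′), and hence (A3), holds for $L'$.

By Proposition 7, $\tilde\Lambda_\pm$ satisfies $(*)$. So does its homeomorphic image $\tilde\Lambda'_\pm$. Proposition 7, applied to $L'$, gives (A4).

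Thus $h'$ is a Handel–Miller monodromy. ∎

## References

[B] A. F. Beardon, *The Geometry of Discrete Groups*, Springer, 1983.

[CC1] J. Cantwell and L. Conlon, Foliation cones, *Geom. Topol. Monogr.* 2 (1999), 35–86.

[CC2] J. Cantwell and L. Conlon, Hyperbolic geometry and homotopic homeomorphisms of surfaces, *Geom. Dedicata* 177 (2015), 27–42.

[CCF] J. Cantwell, L. Conlon and S. R. Fenley, Endperiodic automorphisms of surfaces and foliations, *Ergodic Theory Dynam. Systems* 41 (2021), 66–212; arXiv:1006.4525.

[E] D. B. A. Epstein, Curves on 2-manifolds and isotopies, *Acta Math.* 115 (1966), 83–107.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[Fe] S. R. Fenley, Asymptotic properties of depth one foliations in hyperbolic 3-manifolds, *J. Differential Geom.* 36 (1992), 269–313.

[Fr] D. Fried, Fibrations over $S^1$ with pseudo-Anosov monodromy, *Astérisque* 66–67 (1979), 251–266.

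[LMT] M. P. Landry, Y. N. Minsky and S. J. Taylor, Endperiodic maps via pseudo-Anosov flows, arXiv:2304.10620.

[N] S. P. Novikov, Topology of foliations, *Trans. Moscow Math. Soc.* 14 (1965), 268–305.

[W] B. Whitfield, Short curves of end-periodic mapping tori, arXiv:2408.07044.
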